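\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\STAT}{\mathrm{STAT}}
\newcommand{\Rev}{\mathrm{Rev}}
\DeclareMathOperator{\cav}{cav}

\title{Waiting in the Wings:\\ Hidden Arrivals and Changing Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with commitment power faces buyers who privately know when they arrived and whose values keep changing. We solve for the optimal mechanism, with no stationarity restriction, for every value process with independent multiplicative shocks and every joint distribution of arrival times and initial values. The seller can treat each delivery date as a separate product, whose revenue is given by a forward ironing recursion. With geometric Brownian values and a constant inflow of buyers from a regular distribution, a rising price path is optimal among all mechanisms. The best stationary mechanism is then strictly suboptimal, and its worst-case share of optimal revenue is exactly $(r+\gamma)/(2r+\gamma)$, where $r$ is the interest rate and $\gamma$ the exit rate.
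\end{abstract}
\newpage

\section{Introduction}

The provider of a service rarely knows how long a new customer has been thinking about signing up. Consider a company that sells a language course. A potential customer hears of the course, reads the terms, and decides to wait. Her interest then rises and falls with her travel and career plans. If she enrolls a year later, she looks exactly like someone who heard of the course that morning. Every offer meant for tomorrow's newcomers is therefore an option held by everyone who has arrived so far. What is the best way to sell to such customers, and how much does a seller lose by never changing its terms?

We study a dynamic mechanism design problem in which both the arrival time and the path of values are private. Each friction is well understood alone. If arrivals are observed, the seller contracts with a buyer at once and charges her in advance for what she will later learn. If values are constant and cohorts are alike, a constant price removes any reason to wait. With both frictions, a buyer can postpone contracting until she has learned more, so her outside option is created by the mechanism itself. \citet{BS22} solved this problem for geometric Brownian values within the class of stationary mechanisms, and \citet{G17} solved it when the value takes two levels. With a continuum of values and an unrestricted mechanism it has, to our knowledge, remained open.

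The difficulty is that the offers at all dates are linked. An offer made at date $t$ raises the rents of all earlier cohorts, by an amount that depends on the offers made before and after $t$. The link runs in one direction only, since a buyer can pretend to be late but cannot pretend to be early. A generous offer is thus cheap when the market is young and expensive once many buyers are waiting. This suggests that the seller should not treat all dates alike, even if the inflow never changes.

Theorem \ref{thm:general} solves the problem for all value processes with independent multiplicative shocks. Arrivals may be discrete or continuous, cohorts may differ, and distributions need not be regular. The seller loses nothing by selling consumption at each date $T$ as a separate ticket. The revenue from that ticket is found by moving forward in time and repeating three steps: carry the current revenue curve through the latest shock, add the curve of the latest cohort, and take the concave envelope. With finitely many arrival dates, the optimal mechanism offers at each date at most one price for the full service, plus one partial contract for each interval that the envelope irons. Prices alone can be strictly worse, even when every cohort is uniformly distributed.

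Technically, we keep two families of constraints. A buyer who enters on time must not misreport her value, and a buyer must not gain by staying silent until a fixed later date. With multiplicative shocks, revenue is linear in the buyer's indirect utility, so these constraints define a linear program. The curvature of the ironed revenue curves supplies the multipliers on the second family.

We then turn to the Brownian market of \citet{BS22}. When buyers flow in at a constant rate from a regular distribution, Theorem \ref{thm:price} shows that a deterministic price path is optimal among all mechanisms. The purchase threshold is the boundary of a stopping problem that runs backward through past cohorts. It starts at the monopoly threshold and rises, and the price eventually exceeds the best constant price. Theorem \ref{thm:stat} gives the exact worst-case cost of stationarity. The best stationary mechanism earns at least a fraction $(r+\gamma)/(2r+\gamma)$ of the optimum, and no larger fraction can be guaranteed. If a stock of buyers is present at the start, no positive fraction can be guaranteed.

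After a review of related work, Section \ref{sec:model} sets out the model and Section \ref{sec:bench} records what happens when either friction is removed. Section \ref{sec:mech} solves the general problem. Section \ref{sec:price} derives the optimal price path, and Section \ref{sec:stat} compares it with stationary mechanisms. Section \ref{sec:disc} discusses the limits of the results.

\subsection{Literature}

This paper belongs to the literature on dynamic mechanism design, surveyed by \citet{BV19}. One branch studies changing values with a known contracting date \citep{CL00,PST14,BS15}. Another studies private arrivals with constant values \citep{B08,BSk16,CCV24}. Our closest predecessor is \citet{BS22}, who combine the two. They express the participation constraint as a stopping problem and show that a posted price implements the optimal stationary policy. We use their formulation of the constraint, and the fact that for geometric values surplus can be read from the slope of the indirect utility. We remove stationarity, allow general shocks and distributions, and quantify what stationarity costs.

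\citet{G16,G17} studies private arrivals when the value switches between two levels. He finds cyclical prices when the seller must post prices, and contracts that penalize late arrival when it need not. \citet{D14} obtains introductory pricing for a buyer who is present from the start and whose value may be redrawn. Those value processes are not multiplicative, so their results and ours are not nested.

Our methods draw on several sources. Iterated ironing of revenue curves in value space is due to \citet{FGKK16}. With constant values and one delivery date, our problem on a grid is their FedEx problem and our recursion is theirs. We show how to carry the recursion through value shocks, that one recursion serves all delivery dates at once, and that it solves the continuous-time problem. Our backward stopping problem is a stochastic counterpart of the cumulative marginal revenue of \citet{B08}. Its link to the design problem is an instance of the link between stopping and singular control in \citet{KS84}. Prices that implement a given threshold were constructed by \citet{KS19} from a reflected process. We give a pathwise version of their formula that needs only a semicontinuous threshold. Finally, a relaxation that keeps only misreports of the value at the true time and deviations to silence is also used by \citet{GW23}, in a model of trials.

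\section{Baseline Model}\label{sec:model}

\paragraph{General Setting}
A seller supplies a service at zero cost at dates $t\ge0$. A finite measure $\Lambda$ on $[0,\infty)$ gives the discounted weight of consumption at each date. We write $D(t)=\Lambda([t,\infty))$ for the weight that remains at $t$.

\paragraph{Outcomes and Payoffs}
A buyer of type $(t,x)$ arrives at date $t$ with value $x>0$. Her value at $T\ge t$ is
\[ X_T=xZ_{t,T},\qquad Z_{t,T}=Z_T/Z_t . \]
Here $Z$ is a positive right-continuous process with $Z_0=1$ and $\E Z_t=1$, and $\log Z$ has independent increments. Each buyer has her own copy of $Z$. The unit mean is a normalization, since a trend can be absorbed into $\Lambda$ and $x$. If the buyer consumes $q_T\in[0,1]$ at each $T$ and pays $P$ in total, in date-$0$ money, then the seller gets $P$ and she gets
\[ \int_{[t,\infty)}X_Tq_T\,\Lambda(\mathrm{d}T)-P . \]
Both sides are risk neutral.

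\paragraph{Arrivals and Information}
Types are distributed according to a measure $A$ on $[0,\infty)\times(0,\infty)$, with a finite mass arriving by any date. We assume only that total surplus is finite: $S(T)=\int_{\{t\le T\}}x\dd A$ is finite for each $T$, and $\int S\dd\Lambda<\infty$. The seller knows $A$ and the law of $Z$. A buyer privately observes her type and her shocks.

\paragraph{Mechanism}
The seller commits at date $0$ to a mechanism, which deals with each buyer separately. A buyer may enter it once, at any date from her arrival on, or never. Until then she is invisible, and she neither consumes nor pays. After entry she sends messages. Her consumption and payments depend on her calendar date of entry, her messages so far, and a randomization device that is independent of her shocks.

\paragraph{Strategies and Revenue}
A strategy chooses the entry date and the messages as functions of what the buyer has observed. We consider mechanisms in which every type has an optimal strategy, with a finite expected payment that is measurable in the type. Ties are broken as the seller prefers. Revenue is the integral of the expected payment against $A$, and $\OPT$ is its supremum. A \emph{price path} is a mechanism that offers all the remaining service, at each date $t$, for a price $P(t)\in[0,\infty]$.

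\paragraph{Applications}
An exponential $\Lambda$ describes a subscription or a durable good. A point mass $\Lambda=\delta_T$ describes advance sales of a ticket for date $T$. Discrete time is the case in which arrivals, shocks and consumption occur at integer dates. Section \ref{sec:price} shows how to include buyers who exit.

\section{Monopoly Benchmark}\label{sec:bench}

We first record that the problem is simple when cohorts are alike and either friction is absent. Both cases are familiar \citep{S79,B08,BS15}.

\begin{proposition}\label{prop:bench}
Suppose $A=a\otimes F$ for a measure $a$ and a distribution $F$, and let $x^*$ maximize $R(k)=kF([k,\infty))$. Even with observed arrivals, revenue is at most $R(x^*)\int D\dd a$. The bound is attained if arrivals are observed or if values are constant.
\end{proposition}

In both cases the seller charges $x^*D(t)$ at date $t$. With observed arrivals, only newcomers get the offer. With constant values, nobody gains by waiting for it. With both frictions, a buyer whose value is just above $x^*$ would rather wait and see, and the seller must decide how much of this option value to concede.

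\section{Dynamic Mechanisms}\label{sec:mech}

\subsection{Ironed Revenue Curves}

A \emph{grid} $\Gamma$ is a finite set of dates $0=t_0<\dots<t_N$. Cohort $0$ consists of the buyers who arrive at date $0$, and cohort $n\ge1$ of those who arrive in $(t_{n-1},t_n]$. The revenue curve of cohort $n$ at date $t_n$ is
\[ R_n(k)=k\int_{\text{cohort }n}\Pr(xZ_{t,t_n}\ge k)\dd A(t,x). \]
Let $Z^n=Z_{t_{n-1},t_n}$. Since $(xZ^n-k)^+=Z^n(x-k/Z^n)^+$, a price $k$ at date $t_n$ looks, from date $t_{n-1}$, like a price $k/Z^n$ on a quantity $Z^n$. We therefore carry a revenue curve $W$ forward by
\[ (\mathcal{T}_nW)(k)=\E\big[Z^n\,W(k/Z^n)\big]. \]
Writing $\cav$ for the least concave majorant on $[0,\infty)$, define
\begin{equation}\label{eq:rec}
J_0=R_0,\qquad J_n=R_n+\mathcal{T}_nW_{n-1},\qquad W_n=\cav J_n,\qquad M_n=\sup J_n .
\end{equation}
Let $M^\Gamma(T)=M_n$, where $t_n$ is the last grid date with $t_n\le T$.

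We need a few facts about these curves. By induction,
\[ 0\le W_n(k)\le\int_{\{t\le t_n\}}\E\min\{k,xZ_{t,t_n}\}\dd A\le S(t_n). \]
So $W_n$ is continuous and nondecreasing, with $W_n(0)=0$ and $W_n(\infty)=M_n$. The function $R_n$ is upper semicontinuous and vanishes at infinity. Hence $J_n$, extended by its limit, is upper semicontinuous on $[0,\infty]$ and has a smallest maximizer $b_n\in[0,\infty]$. The \emph{contact set} $\{J_n=W_n\}$ is closed and contains $0$ and $b_n$. The components of $\{k<b_n:J_n(k)<W_n(k)\}$ are the \emph{ironing intervals}, and $W_n$ is affine on each of them. They are bounded: on an unbounded one $W_n$ would be constant, and its left endpoint would be a maximizer below $b_n$.

\subsection{Optimal Mechanisms}

The curves are computed forward in time. Prices are computed backward. Write $D_n=D(t_n)$ and $D_{N+1}=0$.

\begin{definition}\label{def:ironed}
The \emph{ironed mechanism} on $\Gamma$ makes offers only at grid dates. Let $C_N=0$, and let $C_n(x)=\E V_{n+1}(xZ^{n+1})$ be the value of waiting at $t_n$. The offers at $t_n$ are:
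\begin{enumerate}
\item if $b_n<\infty$, all the remaining service for the price $b_nD_n-C_n(b_n)$;
\item for each ironing interval $(\ell,h)$, a share $Q/D_n$ of the remaining service for the price $P$, where $x\mapsto Qx-P$ is the line that agrees with $C_n$ at $\ell$ and $h$.
\end{enumerate}
A buyer may accept only one offer in total. The function $V_n$ is the upper envelope of $C_n$ and the payoffs from these offers.
\end{definition}

Call a sequence of grids \emph{exhaustive} if it is increasing and its union is dense in $[0,\infty)$ and contains every date at which a positive mass of buyers arrives.

\begin{theorem}\label{thm:general}
Let $M(T)=\sup_\Gamma M^\Gamma(T)$.
\begin{enumerate}
\item[(a)] An optimal mechanism exists, and $\OPT=\int M(T)\,\Lambda(\mathrm{d}T)$.
\item[(b)] If all buyers arrive at dates in a grid $\Gamma$, the ironed mechanism on $\Gamma$ is optimal.
\item[(c)] Along any exhaustive sequence $(\Gamma_j)$, we have $M^{\Gamma_j}\to M$ pointwise, and the revenue of the ironed mechanisms tends to $\OPT$. A subsequence of their indirect utilities converges pointwise to that of an optimal mechanism.
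\end{enumerate}
\end{theorem}

Before the proof, we draw two conclusions. First, $M$ does not depend on $\Lambda$, and the case $\Lambda=\delta_T$ shows that $M(T)$ is the optimal revenue from a date-$T$ ticket. So bundling dates brings no gain, even though a buyer's temptation to wait depends only on the sum of her rents over all dates. Second, the thresholds and ironing intervals at $t_n$ depend only on the buyers who have arrived by then. Discounting and future demand affect the terms of the offers, but not which values take them.

For intuition, read $W_n(k)$ as the most that a ticket can earn from cohorts $0,\dots,n$ when they know it will be available at price $k$ just after $t_n$. The seller may give them a better deal than $k$, but not a worse one. A lower price is a better deal. So is a random price with mean $k$, because utility is convex in the price. These two improvements together produce the concave envelope, and the random price becomes a partial contract.

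Partial contracts are not an artifact of irregular distributions. Changing values create a need for them by themselves.

\begin{proposition}\label{prop:noprice}
Let $Z$ be a geometric Brownian motion and $\Lambda(\mathrm{d}T)=e^{-T}\mathrm{d}T$. Masses $1,\varepsilon,1$ of buyers arrive at dates $0,1,2$, all with values uniform on $[0,1]$. If $\varepsilon>0$ is small, no price path is optimal.
\end{proposition}

At date $1$ some early buyers have values far above those of all newcomers. The seller wants to trade with the newcomers without giving those buyers any additional rent, and a price for the full service cannot do so.

\subsection{Proof of Theorem \ref{thm:general}}

We reduce the problem to a choice of indirect utility, solve it exactly on a grid, and then refine the grid.

\subsubsection{Relaxed Problem}

Call a function $V(t,x)$ \emph{feasible} if
\begin{align}
&V(t,\cdot)\text{ is convex, vanishes at }0,\text{ and has slopes in }[0,D(t)]&&\text{for all }t,\tag{IC-V}\\
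&V(s,x)\ge\E V(t,xZ_{s,t})&&\text{for all }s<t\text{ and }x.\tag{IC-D}
\end{align}
The first constraint concerns misreports of the value, and the second concerns delay. With $V_x$ denoting the right derivative, let
\[ \pi_V(t,x)=xV_x(t,x)-V(t,x),\qquad \Rev(V)=\int\pi_V\dd A . \]
The function $\pi_V$ is nondecreasing in $x$ and lies in $[0,xD(t)]$. By (IC-D) and Jensen's inequality, $V$ is nonincreasing in $t$. It is also uniformly Lipschitz in $x$. Hence, outside a countable set of dates $\mathcal{N}_V$, it is continuous in $t$ for every $x$.

\begin{lemma}\label{lem:relax}
Every mechanism earns at most $\Rev(V)$ for some feasible $V$. Every feasible $V$ is the indirect utility of a mechanism that earns $\Rev(V)$.
\end{lemma}

The proof is in the appendix. Its main point is that the payoff from a fixed response to the shocks is affine in $x$, so the surplus generated by type $x$ is $x$ times a slope of her indirect utility.

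\subsubsection{Solving on a Grid}

Fix a grid and a feasible $V$. Write $V_n=V(t_n,\cdot)$, $C_n(x)=\E V_{n+1}(xZ^{n+1})$ and $C_N=0$. Let $G_n$ be the measure on $[0,\infty]$ with $G_n([0,x])=V_x(t_n,x)$ and total mass $D_n$. Then
\[ V_n(x)=\int(x-k)^+\,G_n(\mathrm{d}k),\qquad \pi_V(t_n,x)=\int_{[0,x]}k\,G_n(\mathrm{d}k). \]
If every buyer is served at the first grid date from her arrival on, revenue is
\[ \Rev_\Gamma(V):=\sum_n\int_{\text{cohort }n}\E\,\pi_V(t_n,xZ_{t,t_n})\dd A=\sum_n\int R_n\dd G_n . \]
Let $\nu_n=-W_n''$, a measure on $(0,\infty)$. Then $W_n(k)=\int\min\{k,y\}\,\nu_n(\mathrm{d}y)$ and $\int y\dd\nu_n=M_n$. The measure $\nu_n$ is concentrated on the contact points in $(0,b_n]$.

\begin{lemma}\label{lem:identity}
For every feasible $V$,
\begin{equation}\label{eq:identity}
\Rev_\Gamma(V)=\int M^\Gamma\dd\Lambda-\sum_n\int(W_n-J_n)\dd G_n-\sum_n\int(V_n-C_n)\dd\nu_n .
\end{equation}
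In particular, $\Rev_\Gamma(V)\le\int M^\Gamma\dd\Lambda$.
\end{lemma}

\begin{proof}
We have $\int\min\{k,y\}\,G_n(\mathrm{d}k)=yD_n-V_n(y)$ and $(\mathcal{T}_{n+1}W_n)(k)=\int\E\min\{k,yZ^{n+1}\}\,\nu_n(\mathrm{d}y)$. By Fubini's theorem,
\[ \int W_n\dd G_n=D_nM_n-\int V_n\dd\nu_n,\qquad \int\mathcal{T}_{n+1}W_n\dd G_{n+1}=D_{n+1}M_n-\int C_n\dd\nu_n . \]
Now write $R_n=W_n-\mathcal{T}_nW_{n-1}-(W_n-J_n)$, omitting the middle term for $n=0$. Integrate against $G_n$, sum over $n$, and use $\sum_n(D_n-D_{n+1})M_n=\int M^\Gamma\dd\Lambda$. The inequality follows from $W_n\ge J_n$ and $V_n\ge C_n$.
\end{proof}

\begin{lemma}\label{lem:attain}
The indirect utility $V^\Gamma$ of the ironed mechanism is feasible, and the mechanism earns $\Rev(V^\Gamma)=\int M^\Gamma\dd\Lambda$.
\end{lemma}

\begin{proof}
We use backward induction. The function $C_n$ is convex, vanishes at $0$, and has slopes in $[0,D_{n+1}]$. Each line in item 2 of Definition \ref{def:ironed} lies above $C_n$ on its own interval and below it elsewhere. The payoff from item 1 lies below $C_n$ up to $b_n$ and above it afterward. So $V_n$ is affine on each ironing interval, has slope $D_n$ beyond $b_n$, and equals $C_n$ at the contact points in $[0,b_n]$. In particular it satisfies (IC-V). The indirect utility is $V^\Gamma(t,x)=\E V_n(xZ_{t,t_n})$ for cohort $n$ and zero after $t_N$. It is feasible because $V_n\ge C_n$. The measure $G_n$ is concentrated on the contact set, and $V_n=C_n$ holds $\nu_n$-almost everywhere. Both sums in \eqref{eq:identity} therefore vanish.

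It remains to compute payments. At $t_n$, let values $x\ge b_n$ buy the full service, let values in $[\ell,h)$ take the contract for $(\ell,h)$, and let the others wait. A buyer who accepts an offer pays $xV_n'(x)-V_n(x)$. A value that waits is a limit from the right of contact points, so there $V_n$ and $C_n$ have the same value and right derivative. By induction she pays $xC_n'(x)-C_n(x)$ in expectation, which is the same amount. Revenue is thus $\Rev_\Gamma(V^\Gamma)$. Differentiating $\E V_n(xZ_{t,t_n})$ shows that this equals $\Rev(V^\Gamma)$.
\end{proof}

If all arrivals are on $\Gamma$, then $\Rev=\Rev_\Gamma$, and Lemmas \ref{lem:relax}--\ref{lem:attain} prove part (b).

\subsubsection{Passing to the Limit}

Fix an exhaustive sequence, a feasible $V$, and $c>1$. The function $V^c(t,x)=V(t,cx)/c$ is feasible, and $\pi_{V^c}(t,x)=\pi_V(t,cx)/c$. Let $t^j$ be the first date of $\Gamma_j$ from $t$ on. We claim that for $A$-almost every type, almost surely,
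\[ \liminf_j\pi_V(t^j,cxZ_{t,t^j})\ge\pi_V(t,x). \]
If a positive mass arrives at $t$, then eventually $t^j=t$ and the claim is clear. The other dates in $\mathcal{N}_V$ carry no mass. For $t\notin\mathcal{N}_V$, the convex functions $V(t^j,\cdot)$ converge to $V(t,\cdot)$. Choose $y\in(x,cx)$ at which the limit is differentiable. By right-continuity, eventually $cxZ_{t,t^j}>y$. Since $\pi_V(t^j,y)\to\pi_V(t,y)\ge\pi_V(t,x)$, the claim follows.

Fatou's lemma and Lemma \ref{lem:identity} now give
\[ \Rev(V)/c\le\liminf_j\Rev_{\Gamma_j}(V^c)\le\liminf_j\int M^{\Gamma_j}\dd\Lambda . \]
By Lemma \ref{lem:attain}, $\int M^\Gamma\dd\Lambda\le\OPT$ for every grid. Letting $c\downarrow1$ and using Lemma \ref{lem:relax}, we obtain
\[ \OPT=\lim_j\int M^{\Gamma_j}\dd\Lambda=\sup_\Gamma\int M^\Gamma\dd\Lambda . \]
For $\Lambda=\delta_T$ this says that $M^{\Gamma_j}(T)\to M(T)$. For general $\Lambda$, dominated convergence with the bound $S$ then gives $\OPT=\int M\dd\Lambda$.

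Finally, the functions $V^{\Gamma_j}$ are monotone in $t$ and uniformly Lipschitz in $x$. By Helly's theorem at each rational $x$, a subsequence converges everywhere to some $V$, which is feasible by dominated convergence. Right derivatives of convex functions satisfy $\limsup_jV^{\Gamma_j}_x\le V_x$ along this subsequence. The reverse Fatou lemma, with the bound $xD(t)$, gives $\Rev(V)\ge\OPT$. Lemma \ref{lem:relax} implements $V$. This proves (a) and (c). \qed

\section{Posted Prices}\label{sec:price}

\subsection{The Brownian Market}

From now on $Z_t=\exp(\sigma B_t-\sigma^2t/2)$, where $B$ is a Brownian motion and $\sigma>0$. Buyers arrive at unit rate, and a stock $m\ge0$ is present at date $0$. All initial values are drawn from $F$. The interest rate is $r>0$. Each buyer exits at rate $\gamma>0$, after which she neither consumes nor pays. A market that starts at its steady-state size has $m=1/\gamma$.

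Let $\rho=r+\gamma$ and let the flow value be $\rho X_t$, so that $X_t$ is the value of keeping the service until exit. A buyer who arrives at $t$ is still present at $T$ with probability $e^{-\gamma(T-t)}$. Multiplying her payoff by $e^{-\gamma t}$ and her mass by $e^{\gamma t}$ changes neither incentives nor revenue. The result is the baseline model with
\[ \Lambda(\mathrm{d}T)=\rho e^{-\rho T}\mathrm{d}T,\qquad A=(m\delta_0+e^{\gamma t}\mathrm{d}t)\otimes F . \]
A price $P(t)$ in that model is a current price $p(t)=e^{\rho t}P(t)$.

Let $R(k)=k(1-F(k))$, and let $g=R'=1-F-kf$ be marginal revenue. We maintain the following regularity condition, which holds for uniform and exponential distributions.

\begin{assumption}\label{ass:reg}
$F$ has a finite mean and a density $f$ that is continuous and positive on $[0,\bar x)$ and zero elsewhere, with $\bar x\le\infty$ and $kf(k)$ bounded. For some $x^*\in(0,\bar x)$, $g$ is positive and nonincreasing on $[0,x^*)$ and negative on $(x^*,\bar x)$.
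\end{assumption}

\subsection{The Optimal Price Path}

Consider a buyer whose value is $k$ at date $T$. Had she arrived $u$ units of time ago, her initial value would have been $k/Z_{T-u,T}$. As a process in $u$, this has the law of $Y_u=k/Z_u$. Define
\begin{equation}\label{eq:w}
w(T,k)=\sup_{\zeta\le T}\E\Big[\int_0^\zeta e^{-\gamma u}g(Y_u)\dd u+me^{-\gamma T}g^+(Y_T)\one\{\zeta=T\}\Big],
\end{equation}
where $\zeta$ ranges over stopping times and $g^+=\max\{g,0\}$. The threshold and the price are
\begin{equation}\label{eq:bp}
b(T)=\inf\{k\ge x^*:w(T,k)=0\},\qquad p(t)=\int_t^\infty\rho e^{-\rho(T-t)}\,\E\Big[\min_{t\le s\le T}b(s)Z_{s,T}\Big]\dd T .
\end{equation}

\begin{theorem}\label{thm:price}
Suppose that either
\begin{enumerate}
\item[(i)] $m=0$; or
\item[(ii)] $R$ is concave on $[0,\bar k]$ for some finite $\bar k\in(x^*,\bar x]$, and $\sigma$ is small enough given $F$, $m$ and $\gamma$. For $F$ uniform on $[0,1]$ and $m\le1/\gamma$, it suffices that $\sigma^2\le\gamma$.
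\end{enumerate}
Then the price path $p$ is optimal among all mechanisms. A buyer purchases at the first date $t$ with $X_t\ge b(t)$, and
\begin{equation}\label{eq:opt}
\OPT=\int_0^\infty\rho e^{-rT}\int_0^\infty w(T,k)\dd k\dd T .
\end{equation}
\end{theorem}

To interpret \eqref{eq:w}, suppose the seller raises the price of the date-$T$ ticket slightly from $k$. This lets it raise the price to the latest cohort, then to the one before, and so on. Each step earns marginal revenue $g$, and the seller may stop passing the increase back at any point. So $w(T,k)$ is the gain from the increase, and $b(T)$ is the price at which the gain runs out.

The long run has a closed form. For $\kappa>0$, let $\beta_\kappa>1$ solve $\sigma^2\beta(\beta-1)/2=\kappa$, and let $x_\kappa$ be the unique positive root of
\[ I_\kappa(y)=\int_0^yz^{\beta_\kappa-1}g(z)\dd z . \]

\begin{proposition}\label{prop:shape}
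Let $m=0$. The threshold $b$ does not depend on $r$ and is nondecreasing, with $b(0+)=x^*$ and $b(\infty)=x_\gamma$. The price $p$ is nondecreasing and not constant, and it tends to $(1-1/\beta_\rho)x_\gamma$. Moreover, $x^*<x_\rho<x_\gamma$.
\end{proposition}

As the next section confirms, the best constant price is $(1-1/\beta_\rho)x_\rho$. The optimal price therefore does not approach the stationary one, but ends strictly above it. For uniform values, $x_\kappa=(1+\beta_\kappa)/(2\beta_\kappa)$. If also $\gamma=\sigma^2$ and $r=2\sigma^2$, the threshold climbs from $1/2$ to $3/4$ and the price tends to $1/2$. The stationary threshold is $2/3$ and the stationary price is $4/9$.

\subsection{Proof of Theorem \ref{thm:price}}

We compute the revenue from an arbitrary threshold, and then show that for $b$ it matches an upper bound on the recursion \eqref{eq:rec}. For a bounded lower semicontinuous function $\hat b>0$, let $\zeta$ be the first $u\in[0,T]$ with $Y_u\ge\hat b(T-u)$, or $\infty$ if there is none. Put
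\[ w_{\hat b}(T,k)=\E\Big[\int_0^{\zeta\wedge T}e^{-\gamma u}g(Y_u)\dd u+me^{-\gamma T}g(Y_T)\one\{\zeta>T\}\Big]\le w(T,k). \]

\begin{lemma}\label{lem:threshold}
Let $K_{t,T}=\min_{t\le s\le T}\hat b(s)Z_{s,T}$. For any $\Lambda$ with finite total surplus, the prices $P(t)=\int_{[t,\infty)}\E K_{t,T}\,\Lambda(\mathrm{d}T)$ make it optimal to buy at the first date $\tau$ with $X_\tau\ge\hat b(\tau)$. They earn $\int e^{\gamma T}\int_0^\infty w_{\hat b}(T,k)\dd k\,\Lambda(\mathrm{d}T)$.
\end{lemma}

\begin{proof}
By the strong Markov property, type $(t,x)$ who buys at a stopping time $\eta\ge t$ gets
\[ \int_{[t,\infty)}\E\big[(X_T-K_{\eta,T})\one\{\eta\le T\}\big]\Lambda(\mathrm{d}T)\le\int_{[t,\infty)}\E(X_T-K_{t,T})^+\,\Lambda(\mathrm{d}T). \]
Now $X_s\ge\hat b(s)$ if and only if $X_T\ge\hat b(s)Z_{s,T}$. Hence $\{\tau\le T\}=\{X_T\ge K_{t,T}\}$, and on this event $K_{\tau,T}=K_{t,T}$. So $\tau$ attains the bound, and her payment is the $\Lambda$-integral of $\E[K_{t,T}\one\{xZ_{t,T}\ge K_{t,T}\}]$. Averaged over $x\sim F$, this integrand is
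\[ \E\big[Z_{t,T}R(K_{t,T}/Z_{t,T})\big]=\int_0^\infty\E\big[g(k/Z_{t,T})\one\{k<K_{t,T}\}\big]\dd k . \]
Set $t=T-u$ and $Y_u=k/Z_{T-u,T}$. Then $\{k<K_{T-u,T}\}=\{\zeta>u\}$. Integrating against $m\delta_0+e^{\gamma t}\mathrm{d}t$ over $[0,T]$ gives $e^{\gamma T}\int w_{\hat b}(T,k)\dd k$. Fubini's theorem applies because $\int|g|=2R(x^*)$.
\end{proof}

The hypotheses of the theorem enter only through the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:mono}
Under (i) or (ii), $w(T,\cdot)$ is nonincreasing for every $T$, the function $b$ is bounded and lower semicontinuous, and $w_b=w$.
\end{lemma}

By these two lemmas, $p$ earns the right side of \eqref{eq:opt}. For the upper bound, let $\widehat W_t(k)=e^{\gamma t}\int_0^kw(t,y)\dd y$. It is concave by Lemma \ref{lem:mono}, and $\widehat W_0\ge mR=R_0$. One policy in \eqref{eq:w} continues for a time $h\le t$ and then acts optimally, so
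\[ w(t,y)\ge\E\Big[\int_0^he^{-\gamma u}g(y/Z_u)\dd u+e^{-\gamma h}w(t-h,y/Z_h)\Big]. \]
Integrating over $y\in(0,k)$ gives
\begin{equation}\label{eq:super}
\widehat W_t(k)\ge\int_0^he^{\gamma(t-u)}\E[Z_uR(k/Z_u)]\dd u+\E\big[Z_h\widehat W_{t-h}(k/Z_h)\big].
\end{equation}
On any grid this reads $\widehat W_{t_n}\ge R_n+\mathcal{T}_n\widehat W_{t_{n-1}}$. By concavity and induction, $\widehat W_{t_n}\ge W_n$. Letting $k\to\infty$ in \eqref{eq:super} shows that $\widehat W_t(\infty)$ is nondecreasing in $t$. Hence $M(T)\le\widehat W_T(\infty)$, and Theorem \ref{thm:general} bounds $\OPT$ by the right side of \eqref{eq:opt}. \qed

\section{The Cost of Stationarity}\label{sec:stat}

A mechanism is \emph{stationary} if its rules, in current money and with time measured from entry, are the same at every entry date, and all cohorts follow the same strategy. Let $\STAT$ be the highest revenue of such a mechanism. That a constant price attains it is the result of \citet{BS22}. We rederive it below, so that the comparison is self-contained.

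\begin{theorem}\label{thm:stat}
The constant price $(1-1/\beta_\rho)x_\rho$ attains $\STAT=(m+1/r)R(x_\rho)$. Moreover:
\begin{enumerate}
\item[(a)] $\STAT<\OPT$ for all parameter values.
\item[(b)] If $m=0$, then $\STAT\ge\dfrac{r+\gamma}{2r+\gamma}\,\OPT$. For every $r$ and $\gamma$, this is the largest constant that is valid for all $\sigma$ and all $F$ satisfying Assumption \ref{ass:reg}.
\item[(c)] If $m>0$, then $\STAT/\OPT\to0$ as $\sigma\to\infty$.
\end{enumerate}
\end{theorem}

Without an initial stock, stationarity costs little when buyers turn over quickly relative to the interest rate, and it can cost nearly half of revenue when they are long-lived. With an initial stock, the seller could always make a single offer at date $0$. A stationary seller must keep that offer open forever, which is very costly when values are volatile.

\begin{proof}
We prove the formula and the bound in (b) here, and leave tightness, (a) and (c) to the appendix. Let $v_\kappa(k)=\sup_\zeta\E\int_0^\zeta e^{-\kappa u}g(Y_u)\dd u$, with no horizon. Lemma \ref{lem:perp} in the appendix shows that $\int v_\kappa=R(x_\kappa)/\kappa$.

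Take $m=0$. The identity $e^{-\gamma u}=e^{-\rho u}+\int_0^ure^{-\gamma s}e^{-\rho(u-s)}\dd s$ and the Markov property at time $s$ give
\[ w(T,k)\le v_\rho(k)+\int_0^Tre^{-\gamma s}\,\E v_\rho(k/Z_s)\dd s . \]
Since $\E Z_s=1$, we have $\int\E v_\rho(k/Z_s)\dd k=R(x_\rho)/\rho$. Substituting in \eqref{eq:opt},
\begin{equation}\label{eq:bound}
\OPT\le R(x_\rho)\int_0^\infty e^{-rT}\Big(1+\int_0^Tre^{-\gamma s}\dd s\Big)\dd T=R(x_\rho)\Big(\frac1r+\frac1\rho\Big).
\end{equation}

A stationary mechanism earns the same amount $\pi$ per buyer from every cohort, valued at arrival, and so earns $(m+1/r)\pi$ in total. Incentives and $\pi$ do not depend on $m$, and depend on $r$ and $\gamma$ only through $\rho$. We may thus apply \eqref{eq:bound} with $m=0$, any interest rate $r'\in(0,\rho)$, and exit rate $\rho-r'$. This gives $\pi\le R(x_\rho)(1+r'/\rho)$, and hence $\pi\le R(x_\rho)$.

Write $\beta=\beta_\rho$. A buyer with value $x$ who waits for the level $y$ has expected discount factor $\min\{1,(x/y)^\beta\}$. At a constant price $p$ her best threshold maximizes $(y-p)y^{-\beta}$. So the price that Lemma \ref{lem:threshold} assigns to the constant threshold $y$ is $(1-1/\beta)y$. Integrating by parts twice, its revenue per buyer is
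\begin{equation}\label{eq:const}
\frac{\beta-1}{\beta}\,y\int\min\{1,(x/y)^\beta\}\dd F=(\beta-1)\int_0^y\Big(\frac xy\Big)^{\beta-1}R(x)\frac{\mathrm{d}x}{x}=R(y)-y^{1-\beta}I_\rho(y).
\end{equation}
At $y=x_\rho$ this is $R(x_\rho)$, which proves the formula for $\STAT$. The bound in (b) is then \eqref{eq:bound}.
\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Other Value Processes}
Multiplicative shocks and zero cost are used to make surplus equal to $xV_x$. With additive shocks, mean reversion or a positive cost, two contracts with the same slope of utility can create different surplus. The objective is then no longer linear in $V$, and our results do not cover that case.

\paragraph{The Initial Stock}
With an initial stock and high volatility, Theorem \ref{thm:general} gives the optimal revenue and obtains an optimal mechanism as a limit of ironed mechanisms. We do not have a closed form for that limit, and we do not claim that it is a price path.

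\paragraph{Exclusivity}
A partial contract relies on the seller's ability to refuse a second contract to the same buyer. The price path in Theorem \ref{thm:price} does not, because a buyer who owns the full service has no reason to return. It therefore remains optimal if buyers can re-enter under new identities.

\begin{thebibliography}{99}
\bibitem[Bergemann and Strack(2015)]{BS15} Bergemann, D. and P. Strack (2015): ``Dynamic Revenue Maximization: A Continuous Time Approach,'' \emph{Journal of Economic Theory}, 159, 819--853.
\bibitem[Bergemann and Strack(2022)]{BS22} Bergemann, D. and P. Strack (2022): ``Progressive Participation,'' \emph{Theoretical Economics}, 17, 1007--1039.
\bibitem[Bergemann and V\"alim\"aki(2019)]{BV19} Bergemann, D. and J. V\"alim\"aki (2019): ``Dynamic Mechanism Design: An Introduction,'' \emph{Journal of Economic Literature}, 57, 235--274.
\bibitem[Board(2008)]{B08} Board, S. (2008): ``Durable-Goods Monopoly with Varying Demand,'' \emph{Review of Economic Studies}, 75, 391--413.
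\bibitem[Board and Skrzypacz(2016)]{BSk16} Board, S. and A. Skrzypacz (2016): ``Revenue Management with Forward-Looking Buyers,'' \emph{Journal of Political Economy}, 124, 1046--1087.
\bibitem[Correa et~al.(2024)]{CCV24} Correa, J., A. Cristi, and L. Vargas Koch (2024): ``The Simplicity of Optimal Dynamic Mechanisms,'' arXiv:2410.11738.
\bibitem[Courty and Li(2000)]{CL00} Courty, P. and H. Li (2000): ``Sequential Screening,'' \emph{Review of Economic Studies}, 67, 697--717.
\bibitem[Deb(2014)]{D14} Deb, R. (2014): ``Intertemporal Price Discrimination with Stochastic Values,'' working paper, University of Toronto.
\bibitem[Fiat et~al.(2016)]{FGKK16} Fiat, A., K. Goldner, A. R. Karlin, and E. Koutsoupias (2016): ``The FedEx Problem,'' \emph{Proceedings of the ACM Conference on Economics and Computation}.
\bibitem[Gan and Wu(2023)]{GW23} Gan, T. and N. Wu (2023): ``From Doubt to Devotion: Trials and Learning-Based Pricing,'' arXiv:2311.00846.
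\bibitem[Garrett(2016)]{G16} Garrett, D. F. (2016): ``Intertemporal Price Discrimination: Dynamic Arrivals and Changing Values,'' \emph{American Economic Review}, 106, 3275--3299.
\bibitem[Garrett(2017)]{G17} Garrett, D. F. (2017): ``Dynamic Mechanism Design: Dynamic Arrivals and Changing Values,'' \emph{Games and Economic Behavior}, 104, 595--612.
\bibitem[Karatzas and Shreve(1984)]{KS84} Karatzas, I. and S. E. Shreve (1984): ``Connections between Optimal Stopping and Singular Stochastic Control I: Monotone Follower Problems,'' \emph{SIAM Journal on Control and Optimization}, 22, 856--877.
\bibitem[Kruse and Strack(2019)]{KS19} Kruse, T. and P. Strack (2019): ``An Inverse Optimal Stopping Problem for Diffusion Processes,'' \emph{Mathematics of Operations Research}, 44, 423--439.
\bibitem[Pavan et~al.(2014)]{PST14} Pavan, A., I. Segal, and J. Toikka (2014): ``Dynamic Mechanism Design: A Myersonian Approach,'' \emph{Econometrica}, 82, 601--653.
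\bibitem[Peskir and Shiryaev(2006)]{PS06} Peskir, G. and A. Shiryaev (2006): \emph{Optimal Stopping and Free-Boundary Problems}, Birkh\"auser.
\bibitem[Stokey(1979)]{S79} Stokey, N. L. (1979): ``Intertemporal Price Discrimination,'' \emph{Quarterly Journal of Economics}, 93, 355--371.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Omitted Proofs for Sections \ref{sec:bench} and \ref{sec:mech}}

\begin{proof}[Proof of Lemma \ref{lem:relax}]
Fix a mechanism with indirect utility $U$. Any strategy of a buyer who arrives at $t$ can be written as a response to the shocks $(Z_{t,T})_{T\ge t}$ and to the mechanism's moves. In this form it is available to every initial value $x$. It yields $xQ-P$, where $P$ is the expected payment and $Q=\E\int_{[t,\infty)}Z_{t,T}q_T\,\Lambda(\mathrm{d}T)\in[0,D(t)]$. So $U(t,\cdot)$ is convex with slopes in $[0,D(t)]$, and it is nonnegative because she can stay out. The $Q$ of an optimal strategy is a subgradient, so her payment $xQ-U$ is at most $\pi_U=xU_x-U$.

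Type $(s,x)$ can stay silent until $t$ and then use the optimal strategy of a rational value close to $X_t$. Later shocks are independent of $X_t$, so $U$ satisfies (IC-D).

To obtain the normalization at zero, let $V(t,x)=\inf_{\lambda\ge1}U(t,\lambda x)/\lambda$. The function $\pi_U(t,\cdot)$ is nondecreasing and right-continuous, and $U(t,y)/y$ has right derivative $\pi_U(t,y)/y^2$. Let $x_0=\inf\{y>0:\pi_U(t,y)>0\}$. Then $V(t,\cdot)$ is linear through the origin below $x_0$ and equals $U(t,\cdot)$ from $x_0$ on. If $0<x_0<\infty$, its slope does not fall at $x_0$, since $\pi_U(t,x_0)\ge0$. If $x_0=0$ then $U(t,0+)=0$, and if $x_0=\infty$ the slope is $\lim_yU(t,y)/y\in[0,D(t)]$. So (IC-V) holds, and $\pi_V=\max\{\pi_U,0\}$. For every $\lambda\ge1$,
\[ U(s,\lambda x)/\lambda\ge\E U(t,\lambda xZ_{s,t})/\lambda\ge\E V(t,xZ_{s,t}), \]
so (IC-D) holds as well. This proves the first claim.

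Conversely, let $V$ be feasible. A buyer who enters at $t$ reports a value $y$, pays $\pi_V(t,y)$, and receives the share $V_x(t,y)/D(t)$ of the service from then on (with $0/0=0$). By convexity, a truthful report is optimal and yields $V(t,X_t)$. It remains to show that type $(t,x)$ cannot gain by entering at a stopping time $\eta\ge t$. Take increasing finite sets of dates whose union is dense and contains $\mathcal{N}_V$. Round $\eta$ up to the $j$th set to get $\eta_j$, with $\eta_j=\infty$ beyond its last date. By (IC-D), $V(T,X_T)$ is a nonnegative supermartingale, so $\E[V(\eta_j,X_{\eta_j})\one\{\eta_j<\infty\}]\le V(t,x)$. On $\{\eta<\infty\}$ we have $V(\eta_j,X_{\eta_j})\to V(\eta,X_\eta)$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bench}]
The derivation of (IC-V) and of the payment bound in Lemma \ref{lem:relax} does not use delay, so it holds with observed arrivals. Write $V(t,x)=\int(x-k)^+G(\mathrm{d}k)$, with $G$ of mass $D(t)$. A buyer who arrives at $t$ pays on average at most $\int R\dd G\le R(x^*)D(t)$. The price $x^*D(t)$ attains this when it is offered to newcomers only. With constant values it can be offered to everyone, because $(x-x^*)^+D(t)$ is nonincreasing in $t$.
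\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noprice}]
Use the grid $\{0,1,2\}$ and let $R(k)=k(1-k)^+$. Then $W_0(k)=R(\min\{k,1/2\})$. The function $\mathcal{T}_1W_0$ is differentiable, increasing, and below its limit $1/4$. Choose $\varepsilon$ with $\varepsilon/4+(\mathcal{T}_1W_0)(1)<1/4$. Then $J_1<1/4=J_1(\infty)$ at all finite $k$, so $b_1=\infty$. Ironing intervals are bounded, so $W_1<1/4$ at all finite $k$, and $\nu_1$ has unbounded support. Also, $J_1$ has a convex kink at $1$, so $1$ lies in an ironing interval. At date $2$ we have $J_2(1/2)>1/4\ge J_2(k)$ for $k\in[1,\infty]$, so the contact set lies in $[0,1)$.

Suppose that a price path is optimal. Its indirect utility $V$ vanishes at $x=0$ and hence is feasible, and the path earns at most $\Rev(V)$. So both sums in \eqref{eq:identity} vanish. At date $2$ this means that $G_2$ is concentrated on $[0,1)$, and that $V_2(y)=0$ for some $y>0$, whence $G_2(\{0\})=0$. Therefore $C(t,x)=\E V_2(xZ_{t,2})$ is strictly convex in $x$ for $t<2$. At date $1$, $V_1\ge C(1,\cdot)$ is affine near $1$, so
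\[ V_1(1)>C(1,1). \]

On the other hand, $V_1(y)=C(1,y)$ for some $y>1$. For $t\in(1,2)$, (IC-D) gives $V(t,\cdot)\ge C(t,\cdot)$ and $\E V(t,yZ_{1,t})\le V_1(y)=\E C(t,yZ_{1,t})$. By full support and continuity, $V(t,\cdot)=C(t,\cdot)$. Thus buying at such a date yields at most $C(t,X_t)$. Buying at date $1$ yields $xD(1)-P(1)$. This is at most $C(1,x)$ at $x=y$, and hence at $x=1$, because the slopes of $C(1,\cdot)$ are at most $D(1)$. Waiting until date $2$ yields at most $C(2,X_2)$. Since $C(t,X_t)$ is a martingale, $V_1(1)\le C(1,1)$, a contradiction.
\end{proof}

\subsection{Omitted Proofs for Section \ref{sec:price}}

The generator of $Y$ is $\mathcal{L}\phi=\frac{\sigma^2}{2}(k^2\phi')'$. We use two standard facts on stopping a diffusion with bounded rewards \citep[Section 2]{PS06}. The value satisfies the dynamic programming principle. Also, with a finite horizon, a continuous value and an upper semicontinuous stopping payoff, it is optimal to stop when the two first coincide.

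\begin{lemma}\label{lem:perp}
The function $I_\kappa$ has a unique positive root $x_\kappa$, which lies in $(x^*,\bar x)$ and is strictly decreasing in $\kappa$. The value $v_\kappa(k)=\sup_\zeta\E\int_0^\zeta e^{-\kappa u}g(Y_u)\dd u$ is positive exactly on $(0,x_\kappa)$, and $\int v_\kappa=R(x_\kappa)/\kappa$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_\kappa$. The function $I_\kappa$ rises on $(0,x^*)$ and falls on $(x^*,\bar x)$. Because $g$ changes sign at $x^*$, its limit is below $(x^*)^{\beta-1}\int g=0$. This gives the root. If $\kappa'<\kappa$ then $\beta_{\kappa'}<\beta$, and the same comparison gives $I_{\kappa'}(x_\kappa)>(x^*)^{\beta_{\kappa'}-\beta}I_\kappa(x_\kappa)=0$. So $x_{\kappa'}>x_\kappa$. Now define
\[ v(k)=\frac{2}{\sigma^2}\,k^{\beta-1}\int_k^{x_\kappa}y^{-2\beta}I_\kappa(y)\dd y\quad\text{for }k<x_\kappa,\qquad v(k)=0\quad\text{otherwise.} \]
This function is positive on $(0,x_\kappa)$, and bounded because $I_\kappa(y)\le y^\beta/\beta$. It is $C^1$, and $C^2$ away from $x_\kappa$. Direct differentiation gives $\mathcal{L}v-\kappa v+g=0$ below $x_\kappa$. Above $x_\kappa$ this expression equals $g\le0$. By It\^o's formula, $e^{-\kappa u}v(Y_u)+\int_0^ue^{-\kappa s}g(Y_s)\dd s$ is a bounded supermartingale, and a martingale until $Y$ enters $[x_\kappa,\infty)$. Hence $v=v_\kappa$. Exchanging the order of integration and integrating by parts,
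\[ \int v=\frac{2}{\sigma^2\beta}\int_0^{x_\kappa}y^{-\beta}I_\kappa(y)\dd y=\frac{2}{\sigma^2\beta(\beta-1)}\int_0^{x_\kappa}g(y)\dd y=\frac{R(x_\kappa)}{\kappa}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
\emph{Continuity.} For $T\le T_0$,
\[ |w(T,k)-w(T,k')|\le\E\int_0^{T_0}|g(k/Z_u)-g(k'/Z_u)|\dd u+m\sup_{z>0}|g^+(k/z)-g^+(k'/z)| . \]
This tends to zero as $k'\to k$, because $g$ is bounded with at most one discontinuity, and $g^+$ is uniformly continuous in $\log k$. Next, $w(T+h,\cdot)$ is the value of the horizon-$T$ problem with terminal reward $w(h,\cdot)$ in place of $w(0,\cdot)=mg^+$. So
\[ |w(T+h,k)-w(T,k)|\le\sup_y|w(h,y)-mg^+(y)| . \]
The right side tends to zero with $h$, since $w(h,y)$ is within $h\sup|g|$ of $me^{-\gamma h}\E g^+(y/Z_h)$. Thus $w$ is jointly continuous. It is therefore optimal to stop at the first $u<T$ with $w(T-u,Y_u)=0$, and at $T$ if there is none.

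\emph{Case (i).} Here $w$ is nondecreasing in $T$ and $w\le v_\gamma$, so $b\le x_\gamma$. First let $x^*\le k<k'$. Starting from $k'$, rewards are nonpositive until $Y$ hits $k$, and the value from then on is at most $w(T,k)$. So $w(T,k')\le w(T,k)$.

Now let $k<x^*$ and $c\ge1$. Start $Y$ at $k$ and let $\eta$ be its hitting time of $x^*$. By dynamic programming,
\[ w(T,ck)=\sup_{\zeta\le T}\E\Big[\int_0^{\zeta\wedge\eta}e^{-\gamma u}g(cY_u)\dd u+\one\{\eta<\zeta\}e^{-\gamma\eta}w(T-\eta,cx^*)\Big]. \]
Before $\eta$ we have $g(cY_u)\le g^+(cY_u)\le g^+(Y_u)=g(Y_u)$. By the first step, $w(T-\eta,cx^*)\le w(T-\eta,x^*)$. So the right side is largest at $c=1$.

\emph{Case (ii).} Let $\phi(k)=L((\bar k-k)^+)^2$. Near $\bar k$, $g$ is negative and bounded away from zero on the left. We can thus choose $L$ and $d>0$, independently of $\sigma$, so that $\phi\ge mg^+$ everywhere and $\gamma\phi-g\ge d$ on $(0,\bar k)$. On that interval $\mathcal{L}\phi=\sigma^2L(3k^2-2k\bar k)\le\sigma^2L\bar k^2$. For small $\sigma$, then, $\mathcal{L}\phi-\gamma\phi+g\le0$ for all $k\ne\bar k$. In the uniform case take $\bar k=1$ and $L=1/\gamma$. Then $\phi\ge m(1-2k)^+$, and on $(0,1)$,
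\[ \mathcal{L}\phi-\gamma\phi+g=(\sigma^2/\gamma)(3k^2-2k)-k^2\le0\quad\text{if }\sigma^2\le\gamma . \]
It\^o's formula gives $w\le\phi$. So $w$ vanishes on $[\bar k,\infty)$, and $b\le\bar k$. If $k<ck<\bar k$, the optimal rule from $ck$ stops by the time $cY$ reaches $\bar k$. The same rule earns at least as much from $k$, because $g$ is nonincreasing below $\bar k$ and $g^+$ is nonincreasing everywhere. Hence $w(T,\cdot)$ is nonincreasing.

\emph{The threshold.} For $T>0$ and $k<x^*$ we have $w(T,k)>0$, by continuing until $Y$ hits $x^*$. So $w(T,k)=0$ if and only if $k\ge b(T)$. Also $b(0)=x^*$. The set $\{(T,k):k\ge b(T)\}=\{k\ge x^*,\,w=0\}$ is closed, so $b$ is lower semicontinuous. The optimal rule is thus $\zeta\wedge T$, with $\zeta$ as in the definition of $w_b$. On $\{\zeta=T\}$ we have $g^+(Y_T)=0$, and on $\{\zeta>T\}$ we have $g^+(Y_T)=g(Y_T)$. Therefore $w_b=w$.
\end{proof}

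\begin{proof}[Proof of Proposition \ref{prop:shape}]
Problem \eqref{eq:w} does not involve $r$. As $T$ grows, $w(T,\cdot)$ increases to $v_\gamma$. By Lemma \ref{lem:perp}, $b$ increases to $x_\gamma$, and $x^*<x_\rho<x_\gamma$.

To find $b(0+)$, fix $k\in(x^*,\bar x)$ and $c,d>0$ such that $g\le-c$ on $[k-d,k+d]$. Let $\eta$ be the exit time of $Y$ from this interval. Dynkin's formula for $(Y-k)^2$ gives $\Pr(\eta<\zeta)\le L\,\E[\zeta\wedge\eta]$, with $L$ independent of $\zeta$. Since $g\le1$, any $\zeta\le T$ earns at most $(LT-ce^{-\gamma T})\E[\zeta\wedge\eta]$. So $w(T,k)=0$ for small $T$, and $b(0+)=x^*$.

Finally, $p(t)=\int_0^\infty\rho e^{-\rho h}\,\E[\min_{0\le u\le h}b(t+u)Z_{u,h}]\dd h$ is nondecreasing because $b$ is. It tends to the price for the constant threshold $x_\gamma$. That price is $(1-1/\beta_\rho)x_\gamma$, by the computation preceding \eqref{eq:const}. For small $t$ the expectation is at most $b(t)<x_\gamma$, while for the constant threshold it tends to $x_\gamma$ as $h\to0$. So $p(t)$ is strictly below its limit.
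\end{proof}

\subsection{Omitted Proofs for Section \ref{sec:stat}}

\begin{proof}[Proof of Theorem \ref{thm:stat}, continued]
\emph{Part (a).} Let $\hat b\equiv x_\rho$. If $m=0$, then $w_{\hat b}\le w$ everywhere. For large $T$ we have $b(T)>x_\rho$, and $w_{\hat b}(T,k)=0<w(T,k)$ for $k\in(x_\rho,b(T))$. Lemma \ref{lem:threshold} and \eqref{eq:opt} give $\STAT<\OPT$.

If $m>0$, Lemma \ref{lem:threshold} with $\Lambda=\delta_T$ shows that $e^{\gamma T}\int w_{\hat b}(T,k)\dd k\le M(T)$ for all $T$. As $T\to0$, the left side tends to $m\int_0^{x_\rho}g=mR(x_\rho)$ by bounded convergence. The grid $\{0\}$ gives $M(T)\ge mR(x^*)>mR(x_\rho)$. So the inequality is strict for small $T$, and integrating against $\Lambda$ gives $\STAT<\OPT$.

\emph{Part (c).} We have $\OPT\ge mR(x^*)$. By \eqref{eq:const}, $R(x_\rho)\le(\beta_\rho-1)\int x\dd F$, and $\beta_\rho\to1$ as $\sigma\to\infty$.

\emph{Tightness in (b).} Let $\sigma\to\infty$ and put $\varepsilon=\beta_\rho-1$, so that $2/\sigma^2=\varepsilon(1+\varepsilon)/\rho$. Define
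\[ R=(1-2\varepsilon)\psi+\varepsilon\phi,\qquad \psi(x)=xe^{-x},\qquad \phi(x)=\begin{cases}2x-x^2,&x\le1,\\ \exp\big(-\sigma^{-6}(\log x)^2\big),&x>1.\end{cases} \]
For $\varepsilon<1/2$, the function $R(x)/x$ is integrable and falls from $1$ to $0$ with a continuous negative derivative, so it defines $1-F$. Both $\psi$ and $\phi$ have bounded derivatives, are concave and strictly increasing on $[0,1]$, and have negative derivatives beyond $1$. Assumption \ref{ass:reg} thus holds with $x^*=1$. Apply \eqref{eq:const} at $y=x_\rho>1$. Using $\int_0^\infty x^\varepsilon e^{-x}\dd x\le1$ and $\phi\le\min\{2x,1\}$, we get
\[ R(x_\rho)\le\varepsilon\big[y^{-\varepsilon}+2\varepsilon+(1-y^{-\varepsilon})\big]=\varepsilon(1+2\varepsilon). \]
Hence $\limsup\STAT/\varepsilon\le1/r$.

For the optimum, use the grid $\{0,T\}$ and the lognormal identity $\E[Z_uR(k/Z_u)]=\E R(kZ_u)$. For every $k$,
\[ e^{-\gamma T}M(T)\ge\int_0^Te^{-\gamma u}\,\E R(kZ_u)\dd u . \]
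Fix $s\in(0,T)$ and take $k=e^{\sigma^2s/2}$, so that $\log(kZ_u)=\sigma^2(s-u)/2+\sigma B_u$. For $u<s$ we then have $\E\phi(kZ_u)\to1$.

To treat $\psi$, recall that a Brownian motion with drift $-\sigma^2/2$ has expected occupation density $2/\sigma^2$ at every level below its start. So
\[ \int_0^\infty\E\psi(kZ_u)\dd u\ge\frac{2}{\sigma^2}\int_0^k\psi(x)\frac{\mathrm{d}x}{x}=\frac{2}{\sigma^2}(1-e^{-k}). \]
Choose $\alpha\in(0,1)$ with $(1-\alpha)T>s$. Since $\psi(x)\le x^\alpha$, the part of this integral over $u>T$ is at most $\int_T^\infty\exp\big(\alpha\sigma^2(s-(1-\alpha)u)/2\big)\dd u=o(\sigma^{-2})$. Combining the two terms and then letting $s\uparrow T$,
\[ \liminf_{\sigma\to\infty}\frac{e^{-\gamma T}M(T)}{\varepsilon}\ge\int_0^Te^{-\gamma u}\dd u+\frac{e^{-\gamma T}}{\rho}. \]
Multiply by $\rho e^{-rT}$ and integrate. Theorem \ref{thm:general} and Fatou's lemma give $\liminf\OPT/\varepsilon\ge1/r+1/\rho$. Hence $\limsup\STAT/\OPT\le\rho/(\rho+r)=(r+\gamma)/(2r+\gamma)$.
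\end{proof}

\end{document}
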